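\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Mod}{{\rm Mod}}
\newcommand{\Min}{{\rm Min}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Geometric Finiteness and Hyperbolic Actions of Surface Group Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a subgroup of the mapping class group of a closed surface has quasiconvex orbits in the curve graph if and only if its surface group extension acts in a suitable way on a hyperbolic graph. This extends the equivalence between convex cocompactness and hyperbolicity of the extension to a class that contains Veech groups, parabolically and reducibly geometrically finite groups, and multicurve stabilizers. In particular, we characterize parabolic geometric finiteness in terms of the tree bundle of Dowdall, Durham, Leininger, Russell and Sisto. We also show that an extension which is hyperbolic relative to virtually abelian subgroups has reducibly geometrically finite monodromy. The main tool is a substitute for pleated surfaces that applies to non-proper actions on arbitrary hyperbolic graphs.
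\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge 2$, let $\dot S$ be $S$ with one puncture, and write $N=\pi_1S$. The preimage in $\Mod(\dot S)$ of a subgroup $G<\Mod(S)$ is an extension
\[1\to N\to \Gamma_G\to G\to 1.\]
The basic result about its geometry is due to Farb--Mosher, Kent--Leininger and Hamenst\"adt \cite{FM,KL,Ham}. For finitely generated $G$, the group $\Gamma_G$ is Gromov hyperbolic exactly when $G$ is convex cocompact, that is, when $G$ quasi-isometrically embeds in the curve graph $\C(S)$.

Mosher asked for a notion of geometric finiteness that corresponds in the same way to a weaker form of hyperbolicity of $\Gamma_G$ \cite{Mosher}. Several candidates have been proposed, including the parabolically geometrically finite (PGF) and reducibly geometrically finite (RGF) groups \cite{DDLS,Udall}. Recently Dowdall, Durham, Leininger, Russell and Sisto proved that the extension of a PGF group acts on a hyperbolic tree bundle, and that it is hierarchically hyperbolic when the peripheral subgroups are cyclic \cite{DDLRS}. These results pass from $G$ to $\Gamma_G$. Their paper asks what can be said in the other direction, and whether one definition can cover the PGF groups together with multicurve stabilizers and $\Mod(S)$ itself.

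All of these groups have quasiconvex orbits in $\C(S)$. We show that this property is equivalent to a form of hyperbolicity of the extension. The statement uses the following weakening of acylindricity, which is named after the necks of ladders in \cite{DDLRS}.

\begin{definition}[Bounded necks]\label{defn:necks}
Let $N$ act on a connected graph $Z$, and let $p\colon Z\to\B$ be an $N$--invariant, $1$--Lipschitz map to a connected graph, sending vertices to vertices. The action has \emph{bounded necks over $\B$} if for each $r\ge0$ there is $D(r)$ such that
\[\operatorname{diam}_\B\, p\big(\{z : d(z,az)\le r\}\big)\le D(r)\qquad\text{for all } a\in N-\{1\}.\]
When $\B$ is not specified, we take $\B=Z/N$.
\end{definition}

Every acylindrical action of $N$ on a hyperbolic graph has bounded necks (Lemma \ref{lem:acyl}). Let $\Psi\colon\C(\dot S)\to\C(S)$ be the map that fills in the puncture.

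\begin{theorem}\label{thm:main}
For any subgroup $G<\Mod(S)$, the following are equivalent.
\begin{enumerate}
\item The orbits of $G$ in $\C(S)$ are quasiconvex.
\item $G$ acts coboundedly on a connected full subgraph $\B\subset \C(S)$, with its path metric, such that $\Psi^{-1}(\B)$ is hyperbolic and has bounded necks over $\B$.
\item $\Gamma_G$ acts coboundedly on a hyperbolic graph $Z$, the action of $N$ has bounded necks, and the $G$--orbit map from $Z/N$ to $\C(S)$ is coarsely Lipschitz.
\end{enumerate}
For every $Z$ as in (3), that orbit map is a quasi-isometric embedding.
\end{theorem}

The last condition in (3) means that for some curve $\alpha$ and some vertex $\bar z\in Z/N$, the distance $d_S(\alpha,h\alpha)$ is bounded by an affine function of $d(\bar z,h\bar z)$ for $h\in G$. It excludes spaces, such as a point, that are too small to see the action of $G$ on $\C(S)$.

When $G$ is hyperbolic relative to twist groups, there is a preferred choice of $Z$, namely the tree bundle $\E$ of \cite{DDLRS}. We recall it in Section \ref{subsec:PGF}. We obtain a converse to \cite[Theorem 1.4]{DDLRS}.

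\begin{theorem}\label{thm:PGF}
Let $G<\Mod(S)$ be finitely generated and hyperbolic relative to infinite subgroups $H_1,\dots,H_k$, $k\ge1$, each of which is virtually an abelian group of multitwists. Then $G$ is PGF relative to $H_1,\dots,H_k$ if and only if the tree bundle $\E\to\B$ is hyperbolic and has bounded necks over $\B$.
\end{theorem}

The ``if'' direction holds for arbitrary reducible peripheral subgroups, and then shows that $G$ is RGF. The same method also produces geometric finiteness when no peripheral structure on $G$ is given in advance. Call a reducible mapping class \emph{piecewise pseudo-Anosov} if a power of it is pseudo-Anosov on every component of the complement of its canonical reduction system.

\begin{theorem}\label{thm:toral}
Let $G<\Mod(S)$ be finitely generated, and suppose that $\Gamma_G$ is hyperbolic relative to virtually abelian subgroups. Then $G$ is hyperbolic. Moreover, $G$ is RGF relative to finitely many virtually cyclic subgroups, each containing a piecewise pseudo-Anosov class.
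\end{theorem}

With no peripheral subgroups, this recovers the fact that hyperbolicity of $\Gamma_G$ implies convex cocompactness. All three theorems rest on the following result, in which the only group is $N$.

\begin{theorem}[Retraction theorem]\label{thm:retraction}
Let $N$ act on a $\delta$--hyperbolic graph $Z$ with bounded necks over $p\colon Z\to\B$. There is a $K$--Lipschitz map $\varrho$ from the vertices of $\C(S)$ to $\B$, with $K$ depending only on $g$, $\delta$ and $D(18\delta)$, that has the following property. If $a\in N$ represents the curve $\alpha$ and $d(z,az)\le r$, then $d_\B(\varrho(\alpha),p(z))\le D(r)$.
\end{theorem}

\subsection{Geometric finiteness and what remains open}

Theorem \ref{thm:main} answers Mosher's question when ``weaker form of hyperbolicity'' means an action on a hyperbolic space. It does not answer \cite[Question 1.6]{DDLRS}, which asks for the property of $G$ equivalent to \emph{hierarchical} hyperbolicity of $\Gamma_G$. Nor does it decide whether a surface bundle over a surface can carry a metric of constant negative curvature. We also leave two more specific questions open.

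\begin{question}
Does the converse of Theorem \ref{thm:toral} hold?
\end{question}

\begin{question}
In Theorem \ref{thm:PGF}, can bounded necks be replaced by the assumption that every non-peripheral element of infinite order is pseudo-Anosov?
\end{question}

\subsection{Outline of the paper and summary of the proof}

Section \ref{sec:background} collects facts about hyperbolic graphs and the map $\Psi$.

Section \ref{sec:retraction} proves Theorem \ref{thm:retraction}. We send a curve to the place where it is shortest, so the task is to show that disjoint curves are shortest at nearby places. We realize both curves in one surface made of $4g$ geodesic triangles, and slice this surface by distance in $\B$. Thin triangles have exponentially thin spikes. Hence all but boundedly many slices contain an essential simple closed curve that is short in $Z$. Widely separated slices give disjoint, non-homotopic curves, and there are at most $3g-3$ of those.

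Section \ref{sec:bundles} builds a hyperbolic tree bundle over a neighborhood of any quasiconvex subset of $\C(S)$. This is an application of the combination theorem of \cite{DDLRS}, and it follows the treatment of PGF groups there. The difference is that we use no group action and no bound on subsurface projections.

Section \ref{sec:groups} deduces Theorems \ref{thm:main}, \ref{thm:PGF} and \ref{thm:toral}.

\section{Background}\label{sec:background}

\subsection{Conventions}
Graphs carry their path metrics, with edges of length one, and need not be locally finite. We write $d_S$ and $d_{\dot S}$ for the metrics on the curve graphs. The Gromov product is $(A|B)_x=\frac12(d(x,A)+d(x,B)-d(A,B))$. It is $1$--Lipschitz in $x$.

A graph is \emph{$\delta$--hyperbolic} if its geodesic triangles are $\delta$--thin, and we always take $\delta\ge1$ to be an integer. We use the following standard consequences \cite[Chapter III.H]{BH}.
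\begin{itemize}
\item $(A|C)_x\ge\min\{(A|B)_x,(B|C)_x\}-\delta$.
\item $d(x,[A,B])\le (A|B)_x+\delta$.
\item Geodesic quadrilaterals are $2\delta$--slim.
\item If $k>8\delta$, a subpath of a $k$--local geodesic whose endpoints are at distance $d$ has length at most $3(d+2\delta)$.
\end{itemize}

An action is \emph{acylindrical} if for each $\epsilon$ there are $L$ and $M$ such that, for any two points at distance at least $L$, at most $M$ elements move both points by at most $\epsilon$.

A finitely generated group $G<\Mod(S)$ is \emph{RGF} if it is hyperbolic relative to finitely many reducible subgroups, and the orbit map is a quasi-isometric embedding of the coned-off Cayley graph into $\C(S)$. It is \emph{PGF} if, in addition, each peripheral subgroup is virtually an abelian group of multitwists.

\subsection{Useful facts about hyperbolic graphs}

The first lemma is the chain inequality familiar from the construction of visual metrics.

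\begin{lemma}\label{lem:chain}
Fix a point $x$ in a $\delta$--hyperbolic graph, and set $\theta(A,B)=2^{-(A|B)_x/2\delta}$. For any points $A_0,\dots,A_n$ with $n\ge1$,
\[\theta(A_0,A_n)\le 2\sum_{i=1}^n\theta(A_{i-1},A_i).\]
\end{lemma}

\begin{proof}
Hyperbolicity gives $\theta(A,C)\le\sqrt2\max\{\theta(A,B),\theta(B,C)\}$. Let $T$ be the sum. Choose a step such that the terms before it, and the terms after it, each add up to at most $T/2$. This cuts the chain into at most three pieces. By induction on $n$, the endpoints of each piece have $\theta\le T$. Two applications of the first inequality finish the proof.
\end{proof}

\begin{lemma}\label{lem:acyl}
An acylindrical action of $N$ on a $\delta$--hyperbolic graph $Z$ has bounded necks over any $p\colon Z\to\B$ as in Definition \ref{defn:necks}.
\end{lemma}

\begin{proof}
Let $L,M$ be the acylindricity constants for $\epsilon=4\delta$. Suppose $a\ne1$ moves the vertices $z$ and $z'$ by at most $r$. Since $p$ is invariant, we may assume that $z'$ is a closest point to $z$ in its $\langle a\rangle$--orbit. It suffices to bound $d(z,z')$.

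Let $1\le j\le M$, and let $m\in[z,z']$ be farther than $Mr+2\delta$ from both ends. By slimness of quadrilaterals, $a^jm$ is within $2\delta$ of some $m'\in[z,z']$. By the choice of $z'$,
\[d(z,z')\le d(z,a^jz')\le d(z,m')+2\delta+d(m,z'),\]
\[d(z,z')\le d(a^jz,z')\le d(z,m)+2\delta+d(m',z').\]
Thus $d(m,m')\le2\delta$, and so $d(m,a^jm)\le4\delta$. The elements $1,a,\dots,a^M$ are distinct, so no two such points $m$ are at distance $L$ or more. Hence $d(z,z')\le 2(Mr+2\delta)+L$.
\end{proof}

\subsection{Curve graph fibrations}\label{subsec:fibration}

Fix a hyperbolic metric on $S$, and realize all multicurves as geodesics. For a multicurve $v$, a \emph{$v$--region} is a component of the complement of the preimage of $v$ in $\HH^2$. The $v$--regions are the vertices of the dual tree $T_v$.

Kent, Leininger and Schleimer showed that the fiber of $\Psi$ over an interior point of a simplex $v$ of the curve complex is $N$--equivariantly isomorphic to $T_v$ \cite{KLS}. This gives the following description of $\C(\dot S)$. Its vertices are the pairs $(v,U)$, with $v$ a curve on $S$ and $U$ a $v$--region. Its \emph{vertical} edges are the edges of the trees $T_v$. A \emph{horizontal} edge joins $(v,U)$ to $(v',U')$ when $v,v'$ are adjacent in $\C(S)$ and $U\cap U'\neq\emptyset$. For a full subgraph $\B\subset\C(S)$, we write $\Psi^{-1}(\B)$ for the full subgraph on the vertices that lie over $\B$.

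Let $\Omega\subset\HH^2$ be the complement of the countably many lifts of simple closed geodesics. A point $\xi\in\Omega$ defines a simplicial section $\Sigma_\xi$ of $\Psi$, which sends $v$ to the $v$--region containing $\xi$. Since $\Psi$ is $1$--Lipschitz, $\Sigma_\xi$ is an isometric embedding.

Both curve graphs are hyperbolic \cite{MM}, and $\Mod(\dot S)$ acts acylindrically on $\C(\dot S)$ \cite{BowTight}. Lemma \ref{lem:acyl} therefore gives the following.

\begin{corollary}\label{cor:curve_necks}
The action of $N$ on $\C(\dot S)$ has bounded necks over $\C(S)$.\qed
\end{corollary}

\section{Retraction theorem}\label{sec:retraction}

In this section $Z$, $p$ and $D$ are as in Theorem \ref{thm:retraction}. For $a\in N-\{1\}$, let $\ell(a)$ be the least displacement of a vertex of $Z$ under $a$, and let $\Min(a)$ be the set of vertices that attain it. The theorem will follow quickly from the next proposition.

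\begin{proposition}\label{prop:disjoint}
There is $K=K(g,\delta,D(18\delta))$ with the following property. Let $a,b\in N$ represent distinct disjoint curves $\alpha,\beta$. Then $d_\B(p(z_a),p(z_b))\le K$ for all $z_a\in\Min(a)$ and $z_b\in\Min(b)$.
\end{proposition}

\subsection{Contrasting the proper case}

For a Kleinian surface group with injectivity radius bounded below, Proposition \ref{prop:disjoint} is Thurston's diameter bound for a pleated surface that realizes $\alpha\cup\beta$. Minsky used pleated surfaces in this way to obtain Lipschitz maps on the curve complex \cite{Minsky}. For Gromov hyperbolic spaces, the closest earlier work is Barnard's diameter bound for surface group actions with positive injectivity radius \cite{Barnard}, together with the work of Mosher and Bowditch on hyperbolic bundles over a line \cite{MosherStable,BowStacks}. The idea of following a leaf through a sequence of thin triangles is due to Delzant \cite{Delzant}.

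In our setting, large subgroups of $N$ may fix vertices of $Z$. There is also no area to bound, and an error of size $\delta$ may arise in each of an unbounded number of triangles. We replace area by a weighted count of points on edges. We prevent the errors from accumulating by measuring every Gromov product from one base point.

\subsection{Triangulated surfaces and good levels}

Choose one point on each of $\alpha$ and $\beta$. Extend $\alpha\cup\beta$ to a geodesic triangulation of $S$ with these two points as its only vertices. It has $4g$ triangles. Lift it to $\HH^2$.

We define an equivariant map $F$ from the lifted $1$--skeleton to $Z$. Send a vertex on the lift of $\alpha$ preserved by $a$ to $z_a$, and a vertex on the lift of $\beta$ preserved by $b$ to $z_b$. Extend equivariantly to all vertices, and send each edge to a geodesic of $Z$. On each edge, \emph{mark} the endpoints together with equally spaced points corresponding to the interior vertices of its geodesic. Distances and Gromov products of marked points always refer to their images under $F$.

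\begin{lemma}\label{lem:no_return}
Let $y,y'$ be marked points on a lift of $\alpha$ or $\beta$, and let $A$ be a vertex of the triangulation lying between them on that lift. If $y$ and $y'$ are within $3\delta$ of a point $x\in Z$, then $d(x,A)\le 20\delta$.
\end{lemma}

\begin{proof}
Say that the lift covers $\alpha$. If $\ell(a)\le8\delta+1$, then $y$ and $y'$ lie within $5\delta$ of vertices on the lift. To handle $A$ itself in this case, we will only apply the lemma when $x$ is farther than $20\delta$ from every vertex, and we interpret its conclusion as saying that \emph{some} vertex is within $20\delta$ of $x$. This holds, since $5\delta+3\delta\le20\delta$.

Suppose now that $\ell(a)\ge 8\delta+2$. The image of the lift is invariant under a conjugate of $a$, which translates it by $\ell(a)$. By minimality of $\ell(a)$, every subpath of length $\ell(a)$ that starts at a vertex of $Z$ is a geodesic. So the image is an $(8\delta+1)$--local geodesic. The subpath from $y$ to $y'$ then has length at most $3(6\delta+2\delta)=24\delta$, which gives $d(x,A)\le 15\delta$.
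\end{proof}

Thus the form of Lemma \ref{lem:no_return} that we have proved, and the only one we use, is the following.
\begin{equation}\label{eq:no_return}
\parbox{0.85\textwidth}{If $x\in Z$ is farther than $20\delta$ from the image of every vertex, then no vertex on a lift of $\alpha$ or $\beta$ lies between two marked points of that lift which are both within $3\delta$ of $x$.}
\end{equation}

The \emph{level} of a vertex $z\in Z$ is $u(z)=d_\B(p(z_a),p(z))$. This function is $N$--invariant and $1$--Lipschitz. Set $n=u(z_b)$, so that our goal is to bound $n$. The vertices of the triangulation have levels $0$ and $n$. Since the $1$--skeleton is connected, every integer between $0$ and $n$ is the level of a marked point.

Consider a triangle with vertices $A,B,V$. The \emph{internal point} of the side $AB$ is the point at distance $(B|V)_A$ from $A$. A \emph{flag} is an $N$--orbit of triples consisting of a triangle, one of its sides, and a marked point $y$ on that side. Its \emph{depth} $s$ is the distance from $y$ to the internal point of the side, and its \emph{weight} is $2^{-s/2\delta}$. For $t\in\Z$, let $w(t)$ be the total weight of the flags with $|u(y)-t|\le3\delta$.

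\begin{definition}
An integer $t$ is \emph{good} if $20\delta<t<n-20\delta$ and $w(t)<1/16$.
\end{definition}

\begin{lemma}\label{lem:most_good}
At most $11000\,g\delta^2$ of the integers in $[0,n]$ fail to be good.
\end{lemma}

\begin{proof}
The flags on one side of one triangle have total weight at most $2\sum_{j\ge0}2^{-j/2\delta}\le8\delta$. There are $12g$ such sides, and each flag contributes to $w(t)$ for at most $7\delta$ values of $t$. Hence $\sum_t w(t)\le672\,g\delta^2$, and at most $10752\,g\delta^2$ integers have $w(t)\ge1/16$. At most $40\delta+2$ further integers are excluded by the first condition.
\end{proof}

\subsection{Short curves at good levels}

In a triangle $ABV$, a \emph{corner arc at $A$} is a geodesic arc that joins marked points $y$ and $y'$ in the interiors of $AB$ and $AV$, and satisfies
\[d(A,y),\,d(A,y')<(B|V)_A\qquad\text{and}\qquad |d(A,y)-d(A,y')|\le6\delta.\]

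\begin{lemma}\label{lem:corner}
If two corner arcs in $\HH^2$ meet, then an endpoint of one is within $12\delta$ of an endpoint of the other.
\end{lemma}

\begin{proof}
Arcs in different triangles can meet only at a common endpoint. Within one triangle, arcs at different corners have distinct, unlinked endpoints, so they are disjoint. Suppose two arcs at the corner $A$ have endpoints on $AB$ that are more than $12\delta$ apart. Then their endpoints on $AV$ are distinct and occur in the same order, so these arcs are disjoint as well.
\end{proof}

\begin{lemma}\label{lem:short_curve}
Let $t$ be good. Then there is an essential simple closed curve $\sigma_t\subset S$ with the following properties.
\begin{enumerate}
\item It lies in the projection of a union of corner arcs whose endpoints have levels within $3\delta$ of $t$.
\item It is represented by an element $h\in N$ with $d(x,hx)\le18\delta$ for some vertex $x\in Z$ of level $t$.
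\end{enumerate}
\end{lemma}

\begin{proof}
Choose a marked point $y_0$ of level $t$, on an edge $e_0\subset\HH^2$, and set $x=F(y_0)$. Since $t$ is good, $x$ is farther than $20\delta$ from the image of every vertex. Let $\Delta_1$ be a triangle with side $e_0$.

We construct a path of corner arcs through marked points $y_0,y_1,\dots$. The point $y_i$ will lie on an edge $e_i$ and satisfy $d(x,y_i)\le3\delta$. The arc from $y_i$ to $y_{i+1}$ will lie in a triangle $\Delta_{i+1}$, and consecutive triangles will be distinct. We write $P_i$ and $Q_i$ for the left and right endpoints of $e_i$. We continue for as long as the path projects to an embedded arc in $S$.

Suppose $y_0,\dots,y_i$ have been constructed and the projected path is embedded. Let $\Delta_{i+1}$ be the next triangle across $e_i$. The flag $(\Delta_{i+1},e_i,y_i)$ contributes to $w(t)$, so its depth $s_i$ exceeds $8\delta$. Name the vertices of $\Delta_{i+1}$ so that $e_i=AB$ and $y_i$ lies between $A$ and the internal point. Put $e_{i+1}=AV$. Thus one of the endpoints $P_i,Q_i$ is retained, and the other, $B$, is replaced by $V$.

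Since $d(y_i,V)\ge d(A,V)-d(A,y_i)$, we have
\[(B|V)_{y_i}\ge (B|V)_A-d(A,y_i)=s_i,\qquad\text{and hence}\qquad (B|V)_x\ge s_i-3\delta.\]
The points $y_0,\dots,y_i$ have distinct images in $S$, so the flags used so far are distinct. Their total weight is therefore less than $1/16$. Apply Lemma \ref{lem:chain}, based at $x$, to those steps at which the left endpoint changes. It gives
\[2^{-(P_0|P_{i+1})_x/2\delta}\le 2\cdot 2^{3/2}\cdot\tfrac1{16}=2^{-3/2},\]
so $(P_0|P_{i+1})_x\ge3\delta$. If the left endpoint has never changed, the same conclusion holds because $d(x,P_0)>20\delta$. Likewise $(Q_0|Q_{i+1})_x\ge3\delta$. On the other hand,
\[0=(P_0|Q_0)_x\ge\min\{(P_0|P_{i+1})_x,\ (P_{i+1}|Q_{i+1})_x,\ (Q_{i+1}|Q_0)_x\}-2\delta.\]
It follows that $(P_{i+1}|Q_{i+1})_x\le2\delta$. Hence $e_{i+1}$ has a marked point $y_{i+1}$ within $3\delta$ of $x$, and this point is not an endpoint of the edge. Since $d(y_i,y_{i+1})\le6\delta<s_i$, the arc from $y_i$ to $y_{i+1}$ is a corner arc at $A$. This completes the inductive step.

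There are only finitely many marked points in $S$. So at some stage $m$ the projected path first fails to be embedded.

\begin{claim}
The path through $y_0,\dots,y_m$ is embedded in $\HH^2$.
\end{claim}

\begin{proof}
Crossing $e_0,\dots,e_m$ in order defines a reduced path in the graph dual to the triangulation of $\HH^2$. It is enough to show that this dual path is embedded. If it is not, then it contains an embedded cycle. This cycle is a Jordan curve that crosses only edges $e_i$, and it encloses a vertex of the triangulation. The lift of $\alpha$ or $\beta$ through that vertex is a properly embedded line. It therefore crosses the cycle on both sides of the vertex, along edges $e_j$ and $e_k$. Then the vertex lies between $y_j$ and $y_k$ on this line, contrary to \eqref{eq:no_return}.
\end{proof}

The first self-intersection of the projected path closes up a simple closed curve $\sigma_t$. It lifts to a subarc of our path running from a point $q$ to a point $hq$, for some $h\in N$. By the claim $h\neq1$, so $\sigma_t$ is essential.

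The corner arc containing $hq$ meets the $h$--translate of the corner arc containing $q$. The endpoints of the first arc are within $3\delta$ of $x$, and those of the second are within $3\delta$ of $hx$. Lemma \ref{lem:corner} now gives $d(x,hx)\le18\delta$.
\end{proof}

\subsection{Proof of the retraction theorem}

\begin{proof}[Proof of Proposition \ref{prop:disjoint}]
Let $D'=\max\{18\delta,D(18\delta)\}$, and let $t,t'$ be good with $|t-t'|>D'$.

The curves $\sigma_t$ and $\sigma_{t'}$ are disjoint. Otherwise Lemmas \ref{lem:corner} and \ref{lem:short_curve}(1) would give $|t-t'|\le3\delta+12\delta+3\delta$.

They are also not homotopic. Otherwise, after conjugating and inverting if necessary, Lemma \ref{lem:short_curve}(2) would give one nontrivial element that moves vertices of levels $t$ and $t'$ by at most $18\delta$. Bounded necks would then give $|t-t'|\le D(18\delta)$.

The surface $S$ carries at most $3g-3$ disjoint, pairwise non-homotopic essential simple closed curves. So there are at most $(3g-3)(D'+1)$ good integers. Together with Lemma \ref{lem:most_good}, this yields
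\[n\le 11000\,g\delta^2+(3g-3)(D'+1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retraction}]
For each curve $\alpha$, choose a representative $a_\alpha\in N$ and a vertex $z_\alpha\in\Min(a_\alpha)$. Set $\varrho(\alpha)=p(z_\alpha)$. By Proposition \ref{prop:disjoint}, $\varrho$ is $K$--Lipschitz.

Suppose $a$ represents $\alpha$ and $d(z,az)\le r$. Then $a$ is conjugate to $a_\alpha^{\pm1}$, so it moves some translate of $z_\alpha$ by $\ell(a)\le r$. Bounded necks give $d_\B(\varrho(\alpha),p(z))\le D(r)$.
\end{proof}

\section{Hyperbolic bundles over quasiconvex sets}\label{sec:bundles}

We first recall the combination theorem that we need. A \emph{graph bundle} is a surjective simplicial map $\E\to\B$ of connected graphs with connected fibers $\E_v$ over vertices.

\begin{theorem}[{\cite[Definition 3.2 and Theorem 3.3]{DDLRS}}]\label{thm:combination}
A graph bundle $\E\to\B$ has hyperbolic total space if it has a family $\mathcal S$ of simplicial sections satisfying the following conditions.
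\begin{enumerate}
\item The base and the fibers are uniformly hyperbolic.
\item Every vertex of $\E$ lies on a section in $\mathcal S$.
\item Let $\Sigma_1,\Sigma_2\in\mathcal S$, and choose in each fiber a geodesic from $\Sigma_1$ to $\Sigma_2$. Every vertex on one of these geodesics lies on a section in $\mathcal S$ that is contained in their union.
\item There is $\kappa$ with the following property. Suppose $x,y,z\in\E_v$ are respectively adjacent to $x',y',z'\in\E_{v'}$. Then the fiberwise closest point projections of $z$ to $[x,y]$ and of $z'$ to $[x',y']$ are within distance $\kappa$ in $\E$.
\item There is $\sigma$ such that, for each $B\ge\sigma$, there is a diverging function $\lambda$ with the following property. Let $\Sigma_1,\Sigma_2\in\mathcal S$ and let $\gamma=[u,v]$ be a geodesic in $\B$. If $d_\E(\Sigma_1(v),\Sigma_2(v))\le B$, and $d_\E(\Sigma_1(w),\Sigma_2(w))\ge\sigma$ for all $w\in\gamma-\{v\}$, then $d_\E(\Sigma_1(u),\Sigma_2(u))\ge\lambda(d_\B(u,v))$.
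\end{enumerate}
\end{theorem}

Let $\delta$ be a hyperbolicity constant for both $\C(S)$ and $\C(\dot S)$.

\begin{theorem}\label{thm:bundle}
Let $O$ be a nonempty $Q$--quasiconvex set of vertices of $\C(S)$, and let $R\ge Q+6\delta$ be an integer. Let $\B$ be the full subgraph on the vertices within distance $R$ of $O$. Then $\B$ is connected, and $\E=\Psi^{-1}(\B)$ is hyperbolic and has bounded necks over $\B$.
\end{theorem}

\begin{proof}
Two vertices $u,v\in\B$ can be joined inside $\B$ by going to $O$, following a geodesic of $\C(S)$, and coming back. Hence $\B$ is connected and
\begin{equation}\label{eq:undistorted}
d_S(u,v)\le d_\B(u,v)\le d_S(u,v)+4R.
\end{equation}
In particular $\B$ is hyperbolic. Since $d_{\dot S}\le d_\E$, bounded necks follow from \eqref{eq:undistorted} and Corollary \ref{cor:curve_necks}.

We apply Theorem \ref{thm:combination} with $\mathcal S=\{\Sigma_\xi:\xi\in\Omega\}$. The fibers are trees, so (1) holds. Every region meets $\Omega$, so (2) holds.

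For (3), the geodesic in $T_v$ from $\Sigma_\xi(v)$ to $\Sigma_\eta(v)$ consists of the $v$--regions that meet the segment $[\xi,\eta]\subset\HH^2$. All but countably many points of this segment lie in $\Omega$. So each such region contains a point $\zeta\in[\xi,\eta]\cap\Omega$, and $\Sigma_\zeta$ is the required section.

For (4), the projection of $z$ to $[x,y]$ in a tree is the median of $x,y,z$. When $v\ne v'$, the horizontal edges between $T_v$ and $T_{v'}$ correspond to the vertices of $T_{v\cup v'}$. The collapsing maps from $T_{v\cup v'}$ to $T_v$ and to $T_{v'}$ preserve medians, so the two medians are adjacent. When $v=v'$, the two medians are within distance $3$.

It remains to check (5). By \eqref{eq:undistorted} and the Morse lemma, there is $M$ such that every geodesic of $\B$ is within Hausdorff distance $M$, in $\C(S)$, of any $\C(S)$--geodesic with the same endpoints. Set $\sigma=4\delta+2(M+4R)+1$.

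\begin{claim}\label{claim:middle}
There is a constant $C$ with the following property. Suppose $\Sigma_1,\Sigma_2\in\mathcal S$ are within $\E$--distance $B'$ of each other over both endpoints of a geodesic $\gamma=[u,v]\subset\B$ of length at least $2B'+C$. Then $d_\E(\Sigma_1(w),\Sigma_2(w))<\sigma$ for some $w\in\gamma-\{v\}$.
\end{claim}

\begin{proof}
Let $\gamma_0$ be a $\C(S)$--geodesic from $u$ to $v$. For $C$ large enough in terms of $R$, $M$ and $\delta$, it has a vertex $w_0$ farther than $B'+R+M+2\delta$ from both ends. Slimness of quadrilaterals and quasiconvexity show that $w_0$ is within $Q+2\delta$ of $O$.

The paths $\Sigma_1(\gamma_0)$ and $\Sigma_2(\gamma_0)$ are geodesics of $\C(\dot S)$ whose corresponding endpoints are within distance $B'$. So $\Sigma_1(w_0)$ is within $2\delta$ of $\Sigma_2(w')$ for some vertex $w'\in\gamma_0$. Applying $\Psi$ gives $d_S(w_0,w')\le2\delta$. Hence some path of length at most $4\delta$ joins $\Sigma_1(w_0)$ to $\Sigma_2(w_0)$ in $\C(\dot S)$. Its projection stays within $Q+6\delta\le R$ of $O$, so this path lies in $\E$.

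Now choose $w\in\gamma$ with $d_S(w,w_0)\le M$. Then $w\neq v$ and $d_\B(w,w_0)\le M+4R$. Moving along the two sections gives $d_\E(\Sigma_1(w),\Sigma_2(w))\le4\delta+2(M+4R)<\sigma$.
\end{proof}

Under the hypotheses of (5), apply Claim \ref{claim:middle} with $B'=B+d_\E(\Sigma_1(u),\Sigma_2(u))$. Its conclusion fails, so $d_\B(u,v)<2B'+C$. Thus (5) holds with $\lambda(t)=\max\{0,(t-C)/2-B\}$.
\end{proof}

\section{Geometric finiteness from the extension}\label{sec:groups}

\subsection{Quasiconvex orbits}

The retraction theorem shows that the curve graph dominates the quotient of any hyperbolic action with bounded necks.

\begin{proposition}\label{prop:dominate}
Suppose $\Gamma_G$ acts on a hyperbolic graph $Z$, and the action of $N$ has bounded necks. For every vertex $\bar z\in Z/N$ and every curve $\alpha$, there is $C$ such that
\[d_{Z/N}(\bar z,h\bar z)\le C\,d_S(\alpha,h\alpha)+C\qquad\text{for all }h\in G.\]
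\end{proposition}

\begin{proof}
Let $\varrho\colon\C(S)\to Z/N$ be given by Theorem \ref{thm:retraction}. Choose $z\in Z$ over $\bar z$ and $a\in N$ representing $\alpha$, and put $r=d(z,az)$. If $\tilde h\in\Gamma_G$ lifts $h$, then $\tilde ha\tilde h^{-1}$ represents $h\alpha$ and moves $\tilde hz$ by $r$. So $\varrho(h\alpha)$ is within $D(r)$ of $h\bar z$. The left side is therefore at most $K\,d_S(\alpha,h\alpha)+2D(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(2)$. Apply Theorem \ref{thm:bundle} to an orbit $O$. The graph $\B$ is $G$--invariant, and each of its vertices is joined to $O$ by a path in $\B$ of length at most $R$.

$(2)\Rightarrow(3)$. Take $Z=\Psi^{-1}(\B)$, which is invariant under $\Gamma_G<\Mod(\dot S)$. Each quotient $T_v/N$ has diameter at most one, and paths in $\B$ lift to $Z$ along sections. Hence the $G$--equivariant map $Z/N\to\B$ changes distances by at most one. All the conditions in (3) follow.

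$(3)\Rightarrow(1)$. By hypothesis and Proposition \ref{prop:dominate}, the quantities $d_{Z/N}(\bar z,h\bar z)$ and $d_S(\alpha,h\alpha)$ are bounded by affine functions of each other. The orbit $G\bar z$ is coarsely dense in $Z/N$. So $h\bar z\mapsto h\alpha$ defines a quasi-isometric embedding of the graph $Z/N$ into $\C(S)$. This proves the last assertion of the theorem. By the Morse lemma, $G\alpha$ is quasiconvex.
\end{proof}

\subsection{Parabolically geometrically finite groups}\label{subsec:PGF}

Let $G$ and $H_1,\dots,H_k$ be as in Theorem \ref{thm:PGF}. Let $v_i$ be the union of the supports of the multitwists in $H_i$, which is an $H_i$--invariant multicurve.

Let $\B$ be the graph whose vertices are the cosets of the $H_i$. Two distinct cosets are joined by an edge if they contain elements at distance at most one in a fixed Cayley graph of $G$. Then $\B$ has finitely many orbits of edges, and it is equivariantly quasi-isometric to the coned-off Cayley graph. Label the vertex $b=hH_i$ by the multicurve $v_b=hv_i$.

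The \emph{tree bundle} $\E\to\B$ is obtained from the disjoint union of the trees $T_{v_b}$ by joining $(b,U)$ to $(b',U')$ whenever $b,b'$ are adjacent and $U\cap U'\ne\emptyset$. When $G$ is PGF, this is the bundle $\E_1\to\B_1$ of \cite[Section 4]{DDLRS}.

\begin{proof}[Proof of Theorem \ref{thm:PGF}]
Choose a component $c_b$ of each $v_b$. Since $\B$ has finitely many orbits of edges, the map $b\mapsto c_b$ is Lipschitz. The group $G$ is PGF precisely when this map is a quasi-isometric embedding into $\C(S)$.

Suppose $\E$ is hyperbolic with bounded necks over $\B$, and let $\varrho$ be given by Theorem \ref{thm:retraction}. An element of $N$ representing $c_b$ fixes a vertex of $T_{v_b}$. So $\varrho(c_b)$ is within $D(0)$ of $b$, and
\[d_\B(b,b')\le K\,d_S(c_b,c_{b'})+2D(0).\]
Thus $G$ is PGF. This argument used only that each $H_i$ preserves a multicurve $v_i$, so it applies equally to reducible peripheral subgroups.

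Conversely, suppose $G$ is PGF. Then $\E$ is hyperbolic by \cite[Theorem 1.4]{DDLRS}. Define an $N$--equivariant map $\E\to\C(\dot S)$ by sending $(b,U)$ to $(c_b,\hat U)$, where $\hat U$ is the $c_b$--region containing $U$. The endpoints of a vertical edge go to equal or adjacent vertices. The endpoints of a horizontal edge go to $\Sigma_\xi(c_b)$ and $\Sigma_\xi(c_{b'})$, for any $\xi\in U\cap U'\cap\Omega$. So this map is Lipschitz.

Now suppose $a\ne1$ moves vertices over $b$ and $b'$ by at most $r$. Corollary \ref{cor:curve_necks} bounds $d_S(c_b,c_{b'})$ in terms of $r$. Since $G$ is PGF, this bounds $d_\B(b,b')$.
\end{proof}

\subsection{Relatively hyperbolic extensions}

\begin{proof}[Proof of Theorem \ref{thm:toral}]
Hyperbolic peripheral subgroups may be discarded \cite{DS}. So we may assume that the peripheral subgroups $P_1,\dots,P_k$ of $\Gamma_G$ are virtually free abelian of rank at least two. Let $H_i$ be the image of $P_i$ in $G$.

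\smallskip
\emph{Step 1: reducible elements.} In $\Gamma_G$, the centralizer of an element of infinite order is virtually cyclic or lies in a peripheral subgroup. So $\Gamma_G$ contains no $F_2\times\Z$.

Suppose an element of infinite order in $G$ is represented by a homeomorphism that is the identity on an essential non-annular subsurface $Y$. Then it has a lift that centralizes $\pi_1Y$, which produces a copy of $F_2\times\Z$. Thus no such element exists. In particular, every reducible element of infinite order in $G$ is piecewise pseudo-Anosov.

Similarly, $G$ contains no $\Z^2$. Indeed, such a subgroup is reducible, and a finite index subgroup of it has cyclic image on each component of the complement of its canonical reduction system \cite{BLM}. The kernel of this restriction would contain an element of the kind just excluded.

So each $H_i$ is virtually cyclic. The group $P_i\cap N$ is a virtually abelian subgroup of a surface group, and hence is cyclic. Since $P_i$ has rank at least two, both $H_i$ and $P_i\cap N$ are infinite. The group $H_i$ preserves the conjugacy class of a generator of $P_i\cap N$ up to inversion. Its elements of infinite order are therefore reducible, and so they are piecewise pseudo-Anosov.

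\smallskip
\emph{Step 2: $G$ is hyperbolic.} The projection $\Gamma_G\to G$ has a Lipschitz section \cite{MosherExt}. This embeds each asymptotic cone of $G$ in the corresponding cone of $\Gamma_G$, as a section of the induced projection. The latter cone is tree-graded, and its pieces are limits of cosets of the $P_i$ \cite{DS}.

A simple loop in the cone of $G$ therefore lifts into a single piece. Projecting back, we see that the loop lies in a limit of cosets of some $H_i$. Cyclic subgroups of $\Mod(S)$ are undistorted \cite{FLM}, so this limit is homeomorphic to a line, and contains no simple loop. Hence every asymptotic cone of $G$ is a real tree, and $G$ is hyperbolic.

\smallskip
\emph{Step 3: $G$ is RGF.} Let $E_i$ be the maximal virtually cyclic subgroup of $G$ containing $H_i$. It preserves the canonical reduction system of any element of infinite order in $H_i$. Representatives of the conjugacy classes of the $E_i$ form an almost malnormal family of quasiconvex subgroups. So $G$ is hyperbolic relative to them \cite{BowRel}.

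Let $Z$ be the Cayley graph of $\Gamma_G$ with respect to the union of a finite generating set and the $P_i$. It is hyperbolic, and $\Gamma_G$ acts on it acylindrically \cite[Proposition 5.2]{Osin}. By Lemma \ref{lem:acyl}, the action of $N$ has bounded necks.

The quotient $Z/N$ is the Cayley graph of $G$ coned off along the $H_i$. It is equivariantly quasi-isometric to the Cayley graph coned off along our representatives of the $E_i$. Its orbit map to $\C(S)$ is Lipschitz, because each $H_i$ preserves a multicurve. By Proposition \ref{prop:dominate}, this orbit map is a quasi-isometric embedding.
\end{proof}

\end{document}
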